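\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\mE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Critical Point Shift in Pinning Models]{A Short Proof of the Critical Point Shift in Polymer Pinning Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov chain, whose excursions from a state 0 have length $n$ with probability $n^{-c}\varphi(n)$, collects an i.i.d.\ Gaussian reward at each return to 0. Alexander and Zygouras proved that the quenched and annealed critical points of this pinning model are distinct at every temperature when $c>3/2$, and also when $c=3/2$ and $\varphi(n)\to0$. For $3/2<c<2$ they found the order of the gap at high temperature. We give a short proof of their whole theorem. To bound the gap from below we cut the path after every $m$ returns, divide the partition function by a single function of the disorder, and anneal. This gives an explicit depinning criterion which involves the chain only through one moment of the $m$th return time, and which covers all cases at once. The matching upper bound is proved by Gaussian interpolation.
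\end{abstract}

\maketitle

\section{Introduction}

Let $P^X$ be the law of a recurrent Markov chain started from a distinguished state 0. We regard a path $\bx=(x_n)_{n\geq0}$ as a polymer, and its returns to 0 as contacts with a defect. The length $\mE$ of an excursion from 0 is assumed to satisfy
\begin{equation}\label{law}
  P^X(\mE=n)=\frac{\varphi(n)}{n^c},\qquad n\geq1,
\end{equation}
with $c>1$ and $\varphi$ slowly varying. A contact at time $n$ earns the reward $u+V_n$, where $u\in\mathbb{R}$ and the $V_n$ are independent standard Gaussian variables, with joint law $P^V$. At inverse temperature $\beta>0$ the quenched partition function is
\begin{equation}\label{ZN}
  Z_N=E^X\left[\exp\left(\beta\sum_{n=1}^N(u+V_n)\delta_0(x_n)\right)\right],
\end{equation}
and the polymer measure is $P^X$ reweighted by this exponential and normalized. (Including a reward at time 0 would not change the measure.) Write $L_N=\sum_{n=1}^N\delta_0(x_n)$ for the number of contacts.

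We recall the basic facts, for which see \cite{AS06} and \cite[Chapter 4]{Gi07}. The {\it quenched free energy}, given by
\[
  \beta f_q(\beta,u)=\lim_{N\to\infty}\frac1N\log Z_N,
\]
exists $P^V$-a.s.\ and in $L^1$, and is nonrandom. It is convex and nondecreasing in $u$, and it is nonnegative because $Z_N\geq P^X(\mE>N)$. The {\it quenched critical point} is $u_c^q(\beta)=\sup\{u:f_q(\beta,u)=0\}$. The {\it quenched contact fraction} $C_q(\beta,u)$ is the limit of the mean of $L_N/N$ under the polymer measure. By convexity it equals $\partial f_q/\partial u$ wherever this derivative exists, so $C_q(\beta,u)=0$ for $u<u_c^q(\beta)$.

To describe the annealed model, put
\[
  u=-\frac\beta2+\Delta,\qquad h=\beta\Delta,
\]
so that $E^VZ_N=E^Xe^{hL_N}$. The limit
\[
  F(h)=\lim_{N\to\infty}\frac1N\log E^Xe^{hL_N}
\]
is $\beta$ times the annealed free energy. It vanishes for $h\leq0$, and for $h>0$ it is the positive solution of
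\begin{equation}\label{Feq}
  E^Xe^{-F(h)\mE}=e^{-h};
\end{equation}
see \cite[Chapter 2]{Gi07}. Thus the annealed critical point is $u_c^a(\beta)=-\beta/2$, and the annealed contact fraction is $F'(h)$. Jensen's inequality gives $u_c^q(\beta)\geq u_c^a(\beta)$, and the problem is to decide when the gap is positive, and how large it is.

Alexander \cite{Al08} showed that there is no gap for small $\beta$ when $c<3/2$; another proof is in \cite{To08}. Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT09} showed that the gap is positive for $3/2<c<2$ and for $c>2$, and for $c=3/2$ when $\varphi(n)=O((\log n)^{-\eta})$ with $\eta>1/2$. For $3/2<c<2$ their lower bound falls short of the true order, which is that of the crossover scale found in \cite{Al08}. This scale, $\Delta_0=\Delta_0(\beta)$, is defined for $c>3/2$ as a positive solution of
\begin{equation}\label{Delta0}
  F'(\beta\Delta_0)=\frac{2\Delta_0}{\beta}.
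\end{equation}
We will see that a solution exists, and any solution may be used. One may also replace $F'$ in \eqref{Delta0} by its asymptotic form at 0, as in the introduction of \cite{AZ09}; see the remark ending Section \ref{pairs}. When $3/2<c<2$ and $\varphi$ has a positive limit, $\Delta_0$ is of order $\beta^{1/(2c-3)}$ for small $\beta$.

Our purpose is to give a short proof of the following theorem of Alexander and Zygouras \cite{AZ09}.

\begin{theorem}\label{thm}
Assume \eqref{law}, let the disorder be i.i.d.\ standard Gaussian, and let $u=-\beta/2+\Delta$.

(i) Let $c>3/2$. There are $\ep_0,\ep_1>0$ such that $C_q(\beta,u)=0$ whenever $\beta>0$ and $0<\Delta<\min(\ep_0\Delta_0(\beta),\ep_1/\beta)$. In particular $u_c^q(\beta)>u_c^a(\beta)$ for every $\beta>0$. When $3/2<c<2$ there is also $K<\infty$ such that, for all small $\beta$,
\[
  \ep_0\Delta_0(\beta)<u_c^q(\beta)-u_c^a(\beta)<K\Delta_0(\beta).
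\]

(ii) Let $c=3/2$ and $\lim_{n\to\infty}\varphi(n)=0$. Then $u_c^q(\beta)>u_c^a(\beta)$ for every $\beta>0$.
\end{theorem}

Finer results are now known. For $c=3/2$, Giacomin, Lacoin and Toninelli \cite{GLT10}, \cite{GLT11} proved that the gap is positive also when $\varphi$ has a positive limit, and Berger and Lacoin \cite{BL18} proved that it is positive for all $\beta$ exactly when $\sum_n n^{-1}\varphi(n)^{-2}=\infty$. Exact small-$\beta$ asymptotics were found in \cite{BCPSZ14} for $c>2$ and, under a further regularity assumption, in \cite{CTT17} for $3/2<c<2$. We do not recover these refinements.

The proof in \cite{AZ09} treats paths with dense and with sparse returns separately, each with its own coarse graining, and takes the upper bound on the gap from \cite{Al08}. The method which has since become standard combines coarse graining, fractional moments and a change of measure \cite{To09}, \cite{GLT10}, \cite{GLT11}, \cite{BL18}. There one expands the partition function over the blocks of time visited by the path, and over entrance and exit points. One then estimates partition functions pinned at both ends, using local renewal estimates, and resums. In our proof the path is cut into independent pieces, so none of these steps is needed. The lower bound on the gap reduces to one Gaussian integral (Lemma \ref{main}) and one application of Markov's inequality (Proposition \ref{depin}), which are the same for every $c\geq3/2$.

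Several ingredients come from earlier work. The closest is \cite{AZ09} itself, where a weighted union bound controls the disorder on all coarse-grained paths together, and only a fraction of that bound is used before annealing. Our variable $A$ below is a multiplicative form of this device. Testing the sum of the disorder over a correlation length is the change of measure of \cite{DGLT09}, and in \cite{To09} it is made to depend on the coarse-grained path. Partition functions indexed by the number of returns are used by Cheliotis and den Hollander \cite{CdH13}. Dividing by a function of the disorder before averaging is a form of Morita's constrained annealing, which cannot improve the bound on the critical point if one uses empirical averages of local functions \cite{CG05}. What appears to be new here is the cutting after every $m$ returns, with a test adapted to the length of each piece, and the criterion that results. Our upper bound on the gap is a variant of Toninelli's replica coupling \cite{To08}. We apply it in infinite volume, which avoids the logarithmic loss incurred there.

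Besides the facts recalled above, we use only standard properties of regularly varying functions and, for the upper bound on the gap alone, the renewal theorem of Garsia and Lamperti.

\section{Notation and idea of the proof.}

{\bf Idea of the proof.}
Everything is governed by the ratio
\[
  \frac{F(\beta\Delta)}{\Delta^2}=\beta^2\Psi(h),\qquad\text{where}\quad\Psi(h)=\frac{F(h)}{h^2}.
\]
It compares $\Delta^2$ with the variance of the disorder averaged over one annealed correlation length $1/F(h)$, and as observed in \cite{AZ09} it is of order 1 at $\Delta=\Delta_0$. We will show, for $0<h\leq1$, that $f_q=0$ when this ratio is large, and (if $3/2<c<2$) that $f_q>0$ when it is small.

Cut the path into pieces of $m\approx1/h$ returns each. The pieces are i.i.d., they have typical length $\ell\approx1/F(h)$, and each contributes a bounded factor $e^{hm}$ to the annealed weight. The annealed average is carried by disorders which have mean $\beta$ at the returns. For such disorders, the normalized sum of the $V_n$ over an interval of length $d\ell$ containing a piece has mean at least $\beta m/\sqrt{d\ell}$, which is about $(\beta^2\Psi(h)/d)^{1/2}$. For typical disorder, on the other hand, these sums cannot be large all along a chain of intervals, because there are few chains once the endpoints are rounded to multiples of $\ell$.

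We express this through a weighted sum $A$, over all chains, of the exponentials of the total normalized sums. It is a.s.\ finite and does not depend on $N$, so dividing by a power of $A$ leaves the free energy unchanged. For each path we bound $A$ from below by the one term belonging to that path. The average over the disorder is then explicit, and it is bounded by a product over the pieces.

In the other direction we switch on the disorder gradually. The free energy decreases at a rate given by the density of common returns of two paths, and the total loss is only a fraction of $F(h)$ when $\beta^2\Psi(h)$ is small.

{\bf Notation.}
The constants $K_i$ and $\ep_i$ are positive and are determined by the law of $\mE$. We let
\[
  \Phi(\theta)=-\log E^Xe^{-\theta\mE},\qquad\theta\geq0.
\]
By \eqref{Feq}, $F$ is the inverse of $\Phi$ on $[0,\infty)$. Since $\mE\geq1$ we have $\Phi'\geq1$, so $F'\leq1$ and $F(h)\leq h$. The return times of a path are $0=\tau_0<\tau_1<\cdots$, and the weight of its first $n$ returns is
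\[
  w_n=\exp\left(\sum_{i=1}^n\Big(\beta V_{\tau_i}-\frac{\beta^2}2+h\Big)\right).
\]
The exponential in \eqref{ZN} is $w_{L_N}$, so
\begin{equation}\label{Ydef}
  \sup_NZ_N\leq Y:=\sum_{n=0}^\infty E^Xw_n.
\end{equation}

\begin{definition}\label{chain}
Fix an integer $\ell\geq1$. A {\it chain} of length $k\geq0$ is a sequence $\bb$ of integers $0=b_0\leq b_1\leq\dots\leq b_k$. It is determined by the positive integers $d_j=b_j-b_{j-1}+1$, $1\leq j\leq k$. Its $j$th {\it interval} is
\[
  I_j=\{b_{j-1}\ell+1,\dots,(b_j+1)\ell\},
\]
which has $d_j\ell$ sites; different intervals may overlap. We set
\[
  g_\bb(t)=\max_{1\leq j\leq k}\frac{\mathbf{1}_{I_j}(t)}{\sqrt{d_j\ell}},\qquad S_\bb=\sum_{t\geq1}g_\bb(t)V_t,
\]
with $g_\bb=0$ if $k=0$. Finally, summing over chains of all lengths, we set
\[
  A=\sum_\bb e^{S_\bb}\prod_{j=1}^k(2d_j)^{-2}.
\]
\end{definition}

Bounding the maximum of the squares by their sum, we have
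\begin{equation}\label{gnorm}
  \sum_{t\geq1}g_\bb(t)^2\leq k.
\end{equation}

\section{Paths With a Fixed Number of Returns}\label{fixed}

We first collect what is needed about the annealed model.

\begin{lemma}\label{ann}
Let $c\geq3/2$. There are constants such that, for all $h,\theta,x\in(0,1]$,

(i) $\Phi(x\theta)\leq K_1x^{1/3}\Phi(\theta)$;

(ii) $F(2h)\leq K_2F(h)$, with $K_2\geq1$, and $\Psi(h)\leq F'(h)/h\leq K_2\Psi(h)$;

(iii) if $c>3/2$, then $\Psi(xh)\geq K_3^{-1}x^{-\eta}\Psi(h)$, with a constant $\eta>0$.

\noindent Moreover,

(iv) if $c=3/2$ and $\varphi(n)\to0$, then $\Psi(h)\to\infty$ as $h\searrow0$.
\end{lemma}

\begin{proof}
By \cite[Corollary 8.1.7]{BGT87}, $\Phi$ is regularly varying at 0 with index $a=\min(c-1,1)$, and for $c<2$,
\begin{equation}\label{Phiasymp}
  \Phi(\theta)\sim\Gamma(2-c)P^X(\mE>1/\theta)\sim\frac{\Gamma(2-c)}{c-1}\,\theta^{c-1}\varphi(1/\theta)\quad\text{as }\theta\searrow0.
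\end{equation}
Its inverse $F$ is regularly varying at 0 with index $1/a$ \cite[Theorem 1.5.12]{BGT87}. This gives the first bound in (ii). The others follow from convexity, since $F(h)\leq hF'(h)\leq F(2h)$.

Potter's bound \cite[Theorem 1.5.6]{BGT87} says that if $f$ is positive and continuous on $(0,1]$, and regularly varying at 0 with index greater than $\rho$, then $f(xt)\leq Kx^\rho f(t)$ for some $K$ and all $x,t\in(0,1]$. We obtain (i) by applying this to $\Phi$, and (iii) by applying it to $1/\Psi$, whose index $2-1/a$ is positive when $c>3/2$. For (iv), when $c=3/2$, \eqref{Phiasymp} gives
\[
  \Psi(\Phi(\theta))=\frac{\theta}{\Phi(\theta)^2}\sim\frac1{4\pi\varphi(1/\theta)^2}.\qedhere
\]
\end{proof}

The next two lemmas are the core of the proof. They use nothing about the law of $\mE$.

\begin{lemma}\label{Afinite}
For every $\ell\geq1$ we have $1\leq A<\infty$, $P^V$-a.s.
\end{lemma}

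\begin{proof}
The chain of length 0 contributes 1. By \eqref{gnorm} we have $E^Ve^{S_\bb}\leq e^{k/2}$, so
\[
  E^VA\leq\sum_{k\geq0}\left(e^{1/2}\sum_{d\geq1}\frac1{4d^2}\right)^k<\infty,
\]
because $e^{1/2}\pi^2/24<1$.
\end{proof}

\begin{lemma}\label{main}
Let $\beta,h>0$, and suppose that for some integers $m,\ell\geq1$,
\begin{equation}\label{kappa}
  \kappa:=e^{hm}\left(\frac{4\sqrt\ell}{\beta m}\right)^{1/10}E^X\left[\Big(2+\frac{\tau_m}\ell\Big)^{1/4}\right]<1.
\end{equation}
Then $\sup_NZ_N<\infty$, $P^V$-a.s., and hence $f_q(\beta,u)=0$.
\end{lemma}

\begin{proof}
Let $s=1/10$. Fix $n\geq0$ and a path $\bx$, put $k=\lfloor n/m\rfloor$, and let $\bb$ be the chain
\[
  b_j=\lfloor\tau_{jm}/\ell\rfloor,\qquad0\leq j\leq k.
\]
The $m$ returns $\tau_i$ with $(j-1)m<i\leq jm$ lie in $I_j$. Therefore
\begin{equation}\label{signal}
  \sum_{i=1}^ng_\bb(\tau_i)\geq\sum_{j=1}^ky_j/\beta,\qquad\text{where}\quad y_j=\frac{\beta m}{\sqrt{d_j\ell}}.
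\end{equation}
Keeping only the term of $A$ indexed by $\bb$ gives
\begin{equation}\label{oneterm}
  A^{-s}\leq e^{-sS_\bb}\prod_{j=1}^k(2d_j)^{2s}.
\end{equation}
With the path fixed, $\log w_n-sS_\bb$ is Gaussian, and by \eqref{gnorm} and \eqref{signal},
\begin{align*}
  E^V\left[w_ne^{-sS_\bb}\right]
  &=\exp\left(hn-s\beta\sum_{i=1}^ng_\bb(\tau_i)+\frac{s^2}2\sum_{t\geq1}g_\bb(t)^2\right)\\
  &\leq e^{hn}\prod_{j=1}^ke^{s(1-y_j)}\ \leq\ e^{hn}\prod_{j=1}^ky_j^{-s}.
\end{align*}
In the last step we used $y\leq e^{y-1}$. Together with \eqref{oneterm}, and since $5s/2=1/4$, this shows that
\begin{equation}\label{product}
  E^V\left[A^{-s}w_n\right]\leq e^{hn}\prod_{j=1}^k\left(\frac{4\sqrt\ell}{\beta m}\right)^sd_j^{1/4}.
\end{equation}

Now $d_j\leq2+(\tau_{jm}-\tau_{(j-1)m})/\ell$, and under $P^X$ the increments $\tau_{jm}-\tau_{(j-1)m}$ are independent copies of $\tau_m$. Also $n\leq m(k+1)$. Since $A$ does not depend on the path, averaging \eqref{product} over $\bx$ gives
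\[
  E^V\left[A^{-s}E^Xw_n\right]\leq e^{hm}\kappa^{\lfloor n/m\rfloor}.
\]
Summing over $n$ we obtain $E^V[A^{-s}Y]\leq me^{hm}/(1-\kappa)<\infty$. By Lemma \ref{Afinite}, $Y$ is therefore a.s.\ finite, and \eqref{Ydef} completes the proof.
\end{proof}

It remains to choose $m$ and $\ell$.

\begin{proposition}\label{depin}
Let $c\geq3/2$. There is $K_4$ such that $f_q(\beta,u)=0$ whenever $0<h\leq1$ and $\beta^2\Psi(h)\geq K_4$.
\end{proposition}

\begin{proof}
Take $m=\lceil1/h\rceil$ and $\ell=\lceil1/F(h)\rceil$. As $F(h)\leq h\leq1$, both $mh$ and $\ell F(h)$ lie in $[1,2]$. Hence
\[
  e^{hm}\leq e^2,\qquad\frac{\ell}{\beta^2m^2}\leq\frac2{\beta^2\Psi(h)}.
\]
For $y\geq1$, Markov's inequality and Lemma \ref{ann}(i) give
\[
  P^X(\tau_m>y\ell)\leq\frac{E^X[1-e^{-\tau_m/(y\ell)}]}{1-e^{-1}}
  \leq2m\,\Phi\left(\frac{F(h)}y\right)\leq\frac{2K_1mh}{y^{1/3}}\leq\frac{4K_1}{y^{1/3}}.
\]
Since $1/4<1/3$, the expectation in \eqref{kappa} is at most a constant $K_5$. Thus
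\[
  \kappa\leq e^2K_5\left(\frac{32}{\beta^2\Psi(h)}\right)^{1/20},
\]
and Lemma \ref{main} applies if $K_4$ is large.
\end{proof}

Proposition \ref{depin} will give every assertion of Theorem \ref{thm} except the upper bound on the gap, to which we now turn.

\section{Pairs of Paths With Common Returns}\label{pairs}

Let $E^{X,X'}$ denote expectation over two independent paths $\bx,\bx'$ with law $P^X$, and let
\[
  B_N=\sum_{n=1}^N\delta_0(x_n)\delta_0(x_n'),\qquad
  J(\gamma)=\limsup_{N\to\infty}\frac1N\log E^{X,X'}e^{\gamma B_N}.
\]
The following is our version of the replica coupling bound of \cite{To08}.

\begin{lemma}\label{interp}
For all $\beta,h,\lambda>0$,
\[
  \beta f_q(\beta,u)\geq F(h)-\frac{\beta^2}{2\lambda}\left(F(2h)+\frac12J(2\lambda+2\beta^2)\right).
\]
\end{lemma}

\begin{proof}
Fix $N$. For $0\leq t\leq\beta^2$ let
\[
  U_t(\bx)=\sum_{n=1}^N\Big(\sqrt t\,V_n-\frac t2+h\Big)\delta_0(x_n),\qquad p(t)=E^V\log E^Xe^{U_t}.
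\]
Then $p(0)=\log E^Xe^{hL_N}$, $p(\beta^2)=E^V\log Z_N$, and $p(t)\geq\log P^X(\mE>N)$. Write $\langle\cdot\rangle_t$ for expectation over two independent paths, each with law proportional to $e^{U_t}dP^X$. Gaussian integration by parts gives
\[
  E^V\big[V_n\langle\delta_0(x_n)\rangle_t\big]=\sqrt t\,E^V\big[\langle\delta_0(x_n)\rangle_t-\langle\delta_0(x_n)\rangle_t^2\big],
\]
and therefore $p'(t)=-\frac12E^V\langle B_N\rangle_t$ for $t>0$. Using Jensen's inequality twice and then the Cauchy--Schwarz inequality,
\begin{align*}
  \lambda E^V\langle B_N\rangle_t
  &\leq E^V\log E^{X,X'}e^{U_t(\bx)+U_t(\bx')+\lambda B_N}-2p(t)\\
  &\leq\log E^{X,X'}e^{hL_N(\bx)+hL_N(\bx')+(\lambda+t)B_N}-2p(t)\\
  &\leq\log E^Xe^{2hL_N}+\frac12\log E^{X,X'}e^{2(\lambda+\beta^2)B_N}-2\log P^X(\mE>N).
\end{align*}
Integrate this bound on $-p'(t)$ over $[0,\beta^2]$, divide by $N$ and let $N\to\infty$. The last term is $O(\log N)$, so it disappears in the limit.
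\end{proof}

\begin{lemma}\label{overlap}
Let $3/2<c<2$. There is $\ep_2$ such that $J(\gamma)\leq F(h)$ whenever $0<h\leq1$ and $0<\gamma\Psi(h)\leq\ep_2$.
\end{lemma}

\begin{proof}
Let $r_n=P^X(x_n=0)$. The law of $\mE$ is aperiodic, with a regularly varying tail of index $1-c\in(-1,-1/2)$. The theorem of Garsia and Lamperti \cite{GL63} states that in this case
\[
  r_n\sim\frac{\sin(\pi(c-1))}{\pi\,nP^X(\mE>n)}.
\]
So $r_n^2$ is regularly varying with index $2c-4>-1$. By Karamata's theorem \cite[Corollary 1.7.3]{BGT87}, $\sum_{n\geq1}r_n^2e^{-\theta n}$ is asymptotic as $\theta\searrow0$ to a constant times $\theta^{-1}r_{\lfloor1/\theta\rfloor}^2$, and hence by \eqref{Phiasymp} to a constant times $\theta/\Phi(\theta)^2$. Taking $\theta=F(h)$, we get
\[
  \sum_{n\geq1}r_n^2e^{-nF(h)}\leq K_6\Psi(h)\qquad\text{for }0<h\leq1.
\]
By Lemma \ref{ann}(iii), $\Psi$ is bounded away from 0 on $(0,1]$. For small $\ep_2$ the hypothesis therefore implies $\gamma\leq1$ and $(e^\gamma-1)K_6\Psi(h)\leq2\gamma K_6\Psi(h)\leq1/2$. Expanding
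\[
  e^{\gamma B_N}=\prod_{n=1}^N\big(1+(e^\gamma-1)\delta_0(x_n)\delta_0(x_n')\big),
\]
we conclude that
\begin{align*}
  E^{X,X'}e^{\gamma B_N}
  &=\sum_{k\geq0}(e^\gamma-1)^k\sum_{0=n_0<n_1<\dots<n_k\leq N}\ \prod_{i=1}^kr_{n_i-n_{i-1}}^2\\
  &\leq e^{NF(h)}\sum_{k\geq0}\left((e^\gamma-1)\sum_{n\geq1}r_n^2e^{-nF(h)}\right)^k\leq2e^{NF(h)}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pin}
Let $3/2<c<2$. There is $\ep_3$ such that $\beta f_q(\beta,u)\geq F(h)/4$ whenever $0<h\leq1$ and $\beta^2\Psi(h)\leq\ep_3$.
\end{proposition}

\begin{proof}
Take $\lambda=K_2\beta^2$ and $\ep_3=\ep_2/(2K_2+2)$. Lemmas \ref{interp}, \ref{overlap} and \ref{ann}(ii) give
\[
  \beta f_q(\beta,u)\geq F(h)-\frac1{2K_2}\Big(K_2F(h)+\frac12F(h)\Big)\geq\frac14F(h).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm}}]
(i) With $h_0=\beta\Delta_0$, equation \eqref{Delta0} reads $F'(h_0)/h_0=2/\beta^2$. It has a solution, because $F'(h)/h$ is continuous on $(0,\infty)$, is at most $1/h$, and tends to infinity as $h\searrow0$ by Lemma \ref{ann}(ii) and (iii). Every solution satisfies $h_0\leq\beta^2/2$. By Lemma \ref{ann}(ii), therefore,
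\begin{equation}\label{scale}
  h_0\leq1\quad\text{and}\quad\frac2{K_2}\leq\beta^2\Psi(h_0)\leq2\qquad\text{for all }\beta\leq1.
\end{equation}

Let $\ep_0,\ep_1\in(0,1)$ and $0<h<\min(2\ep_0h_0,\ep_1)$, with $2\ep_0\leq1$. From Lemma \ref{ann}(iii) and \eqref{scale},
\[
  \beta^2\Psi(h)\geq
  \begin{cases}
    2(K_2K_3)^{-1}(2\ep_0)^{-\eta}&\text{if }\beta\leq1,\\
    K_3^{-1}\Psi(1)\,\ep_1^{-\eta}&\text{if }\beta>1.
  \end{cases}
\]
Choose $\ep_0$ and $\ep_1$ so that both bounds exceed $K_4$. Proposition \ref{depin} then gives $f_q(\beta,u)=0$, so that
\[
  u_c^q(\beta)-u_c^a(\beta)\geq\min(2\ep_0\Delta_0,\ep_1/\beta)\qquad\text{for all }\beta>0.
\]
This proves the first two assertions of (i). For small $\beta$ the minimum is $2\ep_0\Delta_0$, since $h_0\to0$, and the gap is then greater than $\ep_0\Delta_0$.

Now let $3/2<c<2$, and fix $K\geq1$ with $2K_3K^{-\eta}\leq\ep_3$. For small $\beta$ we have $Kh_0\leq1$, and Lemma \ref{ann}(iii) and \eqref{scale} give
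\[
  \beta^2\Psi(Kh_0)\leq K_3K^{-\eta}\beta^2\Psi(h_0)\leq\ep_3.
\]
By Proposition \ref{pin}, $f_q$ is positive at $\Delta=K\Delta_0$. As $f_q$ is continuous in $u$, the gap is less than $K\Delta_0$.

(ii) Fix $\beta>0$. By Lemma \ref{ann}(iv), $\beta^2\Psi(h)\geq K_4$ for all small $h>0$, and Proposition \ref{depin} gives $f_q(\beta,u)=0$ for these $h$.
\end{proof}

We remark that only two properties of $\Delta_0$ were used: as $\beta\to0$, $h_0$ tends to 0 and $\beta^2\Psi(h_0)$ stays between two positive constants. Both remain true if $F'$ in \eqref{Delta0} is replaced by a function of the same order near 0, and $h_0$ is taken to be a solution tending to 0 with $\beta$. The proof then applies unchanged, with a small $\beta_0$ in place of 1 as the boundary between the two ranges of $\beta$.

\begin{thebibliography}{99}

\bibitem{Al08} Alexander, K. S. (2008). The effect of disorder on polymer depinning transitions. \emph{Commun. Math. Phys.} \textbf{279} 117--146.

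\bibitem{AS06} Alexander, K. S. and Sidoravicius, V. (2006). Pinning of polymers and interfaces by random potentials. \emph{Ann. Appl. Probab.} \textbf{16} 636--669.

\bibitem{AZ09} Alexander, K. S. and Zygouras, N. (2009). Quenched and annealed critical points in polymer pinning models. \emph{Commun. Math. Phys.} \textbf{291} 659--689. arXiv:0805.1708.

\bibitem{BCPSZ14} Berger, Q., Caravenna, F., Poisat, J., Sun, R. and Zygouras, N. (2014). The critical curve of the random pinning and copolymer models at weak coupling. \emph{Commun. Math. Phys.} \textbf{326} 507--530.

\bibitem{BL18} Berger, Q. and Lacoin, H. (2018). Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. \emph{J. Inst. Math. Jussieu} \textbf{17} 305--346.

\bibitem{BGT87} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press, Cambridge.

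\bibitem{CG05} Caravenna, F. and Giacomin, G. (2005). On constrained annealed bounds for pinning and wetting models. \emph{Electron. Commun. Probab.} \textbf{10} 179--189.

\bibitem{CTT17} Caravenna, F., Toninelli, F. L. and Torri, N. (2017). Universality for the pinning model in the weak coupling regime. \emph{Ann. Probab.} \textbf{45} 2154--2209.

\bibitem{CdH13} Cheliotis, D. and den Hollander, F. (2013). Variational characterization of the critical curve for pinning of random polymers. \emph{Ann. Probab.} \textbf{41} 1767--1805.

\bibitem{DGLT09} Derrida, B., Giacomin, G., Lacoin, H. and Toninelli, F. L. (2009). Fractional moment bounds and disorder relevance for pinning models. \emph{Commun. Math. Phys.} \textbf{287} 867--887.

\bibitem{GL63} Garsia, A. and Lamperti, J. (1963). A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} \textbf{37} 221--234.

\bibitem{Gi07} Giacomin, G. (2007). \emph{Random Polymer Models}. Imperial College Press, London.

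\bibitem{GLT10} Giacomin, G., Lacoin, H. and Toninelli, F. L. (2010). Marginal relevance of disorder for pinning models. \emph{Commun. Pure Appl. Math.} \textbf{63} 233--265.

\bibitem{GLT11} Giacomin, G., Lacoin, H. and Toninelli, F. L. (2011). Disorder relevance at marginality and critical point shift. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47} 148--175.

\bibitem{To08} Toninelli, F. L. (2008). A replica-coupling approach to disordered pinning models. \emph{Commun. Math. Phys.} \textbf{280} 389--401.

\bibitem{To09} Toninelli, F. L. (2009). Coarse graining, fractional moments and the critical slope of random copolymers. \emph{Electron. J. Probab.} \textbf{14} 531--547.

\end{thebibliography}
\end{document}
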